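\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[No transcendental obstructions: a short proof]{A short proof that abelian varieties have no transcendental Brauer-Manin obstructions}
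\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a torsor under an abelian variety over a number field. Creutz proved, with no hypothesis on the Tate-Shafarevich group, that the Brauer-Manin set of $X$ is cut out by the algebraic classes coming from $\Pic^0$, and that the locally constant classes detect whether it is empty. We give a short proof of both statements from descent theory and Tate's local duality. The main step is that a Brauer class killed by $n$ becomes constant on every $n^2$-covering of $X$. With coefficients in $\mu_n$ this takes a few lines, and the N\'eron-Severi group plays no part.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, projective, geometrically integral variety $X$ over a number field $k$. Its adelic points form the compact space $X(\A_k)=\prod_v X(k_v)$, and its Brauer group $\Br X=\HH^2(X,\Gm)$ is torsion. Following Manin \cite{Manin}, one pairs the two by
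\[
	\langle x,\alpha\rangle=\sum_v \inv_v\alpha(x_v)\in\Q/\Z\,.
\]
The sum is finite and depends continuously on $x$. By global reciprocity it is zero if $x$ is a rational point or if $\alpha$ comes from $\Br k$. The adelic points orthogonal to a subset $B\subset\Br X$ therefore form a closed set $X(\A_k)^B$ containing $X(k)$, and this set may obstruct the Hasse principle or weak approximation.

One would like to know how much of $\Br X$ is needed to compute the obstruction. The usual candidates are the groups
\[
	\Br_0X\subset\Be X\subset\Br_{1/2}X\subset\Br_1X
\]
of \defi{constant}, \defi{locally constant}, \defi{Albanese} and \defi{algebraic} classes, defined in Section~\ref{sec:def}. The purpose of this note is to give a short proof of the following theorem.

\begin{Theorem}[{Creutz \cite[Theorem 1]{Creutz}}]\label{thm:main}
For every torsor $X$ under an abelian variety over a number field $k$,
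\[
	X(\A_k)^{\Br}=X(\A_k)^{\Br_1}=X(\A_k)^{\Br_{1/2}}\,.
\]
If this set is empty, then $X(\A_k)^{\Be}$ is empty as well.
\end{Theorem}

For abelian varieties with finite Tate-Shafarevich group the result goes back to Manin \cite[Th\'eor\`eme 6]{Manin} and Wang \cite{Wang}. As in \cite{Creutz}, the general case splits into two statements. We prove them in Section~\ref{sec:proofs}.

\begin{Theorem}\label{thm:alb}
With $X$ as in Theorem~\ref{thm:main}, an adelic point orthogonal to $\Br_{1/2}X$ is orthogonal to $\Br X$.
\end{Theorem}

We keep Creutz's plan, which builds on his work with Viray \cite[Lemma 4.6]{CV}: lift the adelic point, by descent, to a covering of $X$ on which a given Brauer class becomes constant. The difficulty is to show that the class does become constant, and this occupies Lemmas 10--13 of \cite{Creutz}. There the class is followed through $\Br\ov X$, $\HH^1(k,\NS\ov X)$ and $\HH^1(k,\Pic^0\ov X)$. Its order can grow when it is lifted to the last group. To control this, Creutz computes the connecting map $\HH^0(k,\NS\ov X)\to\HH^1(k,\Pic^0\ov X)$ on cocycles and compares these maps along a tower of coverings whose height depends on the abelian variety.

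Our observation is that none of this is needed if the class is first lifted to $\HH^2(X,\mu_n)$ over the ground field. Modulo constants that group has only two layers, and an $n$-covering induces the zero map on each. So two $n$-coverings always suffice (Lemma~\ref{lem:cover}).

\begin{Theorem}\label{thm:loc}
With $X$ as in Theorem~\ref{thm:main}, let $B$ be a subgroup of $\Br_{1/2}X$. If some adelic point is orthogonal to $B\cap\Be X$, then some adelic point is orthogonal to $B$.
\end{Theorem}

This is a form of \cite[Theorem 4]{Creutz}, and the idea of treating it as a linear problem by means of local duality is again Creutz's. His proof imports a comparison between the Tate pairing and the Brauer pairing on zero-cycles, and then solves a system of congruences using Smith normal form. We read off the local statement from one cup product (Lemma~\ref{lem:local}) and finish with the characters of a finite group. Neither zero-cycles nor the Cassels-Tate pairing appear.

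Another route to Theorem~\ref{thm:main}, based on remarks of Harpaz, is described in the introduction of \cite{Creutz}. It passes through the \'etale homotopy obstruction of Harpaz and Schlank \cite[Theorem 12.1]{HS}. Lemma~\ref{lem:cover} is an elementary substitute, at a finite level, for the asphericity of $\ov X$ used there; compare also Stix's Brauer-Manin obstruction for sections \cite{Stix}. The tools in its proof are standard. The action of multiplication by $n$ on the cohomology of an abelian variety was applied to the geometric Brauer group by Berkovich \cite{Berkovich} (see \cite[Lemma 12]{Creutz}), and Skorobogatov and Zarhin \cite{SZ14,SZ17} study Brauer groups over nonclosed fields through $\HH^2(X,\mu_n)$. More recently, Gallardo, Hernandez and Mathur \cite{GHM} deduced from a theorem of the cube that, on an abelian scheme, $[2n]^*$ kills the $n$-torsion Brauer classes vanishing along the zero section. Here we also need twisted coverings, which may have no rational point. Creutz has extended the method of coverings to global function fields \cite[Section 6.2]{CreutzAML}; we make no comparison with the details of that extension.

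Lemma~\ref{lem:cover} also has a quantitative consequence. In \cite[Theorem 6]{Creutz} the following is obtained with $n^p$ in place of $n^2$, where $p$ depends on $A$.

\begin{Theorem}\label{thm:square}
Let $X$ be an everywhere locally soluble torsor under an abelian variety $A$ over a number field $k$, and let $n\ge1$. If $X(\A_k)^{(\Br X)[n]}=\emptyset$, then $[X]\notin n^2\Sha(k,A)$.
\end{Theorem}

\section{Subgroups of $\Br X$ and coverings}\label{sec:def}

Throughout, $K$ is a field of characteristic $0$, a bar denotes base change to an algebraic closure $\ov K$, and cohomology is \'etale. Let $X$ be a smooth, projective, geometrically integral $K$-variety. Write $\Br_0X$ for the image of $\Br K\to\Br X$ and $\Br_1X$ for the kernel of $\Br X\to\Br\ov X$. The Hochschild-Serre spectral sequence provides a homomorphism
\[
	r\colon\Br_1X\longrightarrow\HH^1(K,\Pic\ov X)\qquad\text{with}\qquad\ker r=\Br_0X\,.
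\]
The group $\Br_{1/2}X$ consists of those $\alpha\in\Br_1X$ for which $r(\alpha)$ comes from $\HH^1(K,\Pic^0\ov X)$. This condition is preserved by extension of the ground field. Over a number field $k$, the group $\Be X$ consists of those $\alpha\in\Br_{1/2}X$ whose image in $\Br X_{k_v}$ lies in $\Br_0X_{k_v}$ for every place $v$. These are the definitions of \cite{Creutz}.

Let $S$ be a finite commutative $K$-group with character module $S^D=\Hom(S(\ov K),\ov K^\times)$. Pushing torsors out along characters gives an isomorphism
\[
	\HH^1(\ov X,S)\simeq\Hom(S^D,\Pic\ov X)
\]
\cite[Section 2.3]{Sko}. The homomorphism attached in this way to a torsor over $X$ or $\ov X$ is its \defi{type}. We use the following three textbook theorems, and no result of \cite{Creutz}. In the first two, $\lambda\colon S^D\to\Pic\ov X$ is any map of Galois modules.

\begin{enumerate}
\item[(A)] \emph{Cup products} \cite[Theorem 4.1.1]{Sko}. If $t\in\HH^1(X,S)$ has type $\lambda$ and $b\in\HH^1(K,S^D)$, then $b\cup t\in\Br_1X$ and $r(b\cup t)=\lambda_*b$.
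\item[(B)] \emph{Descent} \cite[Theorem 6.1.2(a)]{Sko}. If $K=k$ is a number field and $x\in X(\A_k)$ is orthogonal to $r^{-1}(\lambda_*\HH^1(k,S^D))$, then there is a torsor $f\colon Y\to X$ of type $\lambda$ with $x\in f(Y(\A_k))$.
\item[(C)] \emph{Tate's local duality} \cite[Corollary I.3.4 and Remark I.3.7]{MilneADT}. Let $A$ be an abelian variety, with dual $\hat A$, over a completion $K$ of a number field, and let $m\ge1$. Under the cup product
\[
	\HH^1(K,\hat A[m])\times\HH^1(K,A[m])\longrightarrow\Br K
\]
induced by the Weil pairing, a class $b$ is orthogonal to the image of the Kummer map $\delta\colon A(K)\to\HH^1(K,A[m])$ if and only if $b$ maps to $0$ in $\HH^1(K,\hat A)$.
\end{enumerate}
Both (B) and (C) are also used in \cite{Creutz}, and (A) is a step in the proof of (B). Sign conventions in these statements will not matter.

Now let $X$ be a torsor under an abelian variety $A$ over $K$, with the action written additively. For $m\ge1$ and $x_0\in X(\ov K)$, the map
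\begin{equation}\label{eq:model}
	\ov A\longrightarrow\ov X,\qquad a\longmapsto ma+x_0\,,
\end{equation}
is a torsor under $A[m]$. Since $A(\ov K)$ is divisible, its isomorphism class is independent of $x_0$, so its type $\lambda_m$ is Galois equivariant. By the duality of abelian varieties, $\lambda_m$ maps $A[m]^D$ isomorphically onto $(\Pic^0\ov X)[m]$. For $X=A$ this is the identification $A[m]^D=\hat A[m]$ that defines the Weil pairing \cite[Sections 15 and 20]{Mumford}. An \defi{$m$-covering} of $X$ is a torsor $Y\to X$ under $A[m]$ of type $\lambda_m$, that is, one which becomes isomorphic to \eqref{eq:model} over $\ov K$.

\section{Two lemmas}

In both lemmas $X$ is a torsor under an abelian variety $A$ over $K$.

\begin{Lemma}\label{lem:cover}
If $\alpha\in(\Br X)[n]$ and $f\colon Y\to X$ is an $n^2$-covering, then $f^*\alpha\in\Br_0Y$.
\end{Lemma}

\begin{proof}
Put $Z=Y/A[n]$ and factor $f$ as $Y\xrightarrow{g}Z\xrightarrow{h}X$. By \eqref{eq:model}, each of $g$ and $h$ is isomorphic over $\ov K$ to $[n]\colon\ov A\to\ov A$. The map $[n]^*$ is zero on $\HH^1(\ov A,\Z/n)=\Hom(A[n],\Z/n)$, and hence on $\HH^2(\ov A,\Z/n)=\bigwedge^2\HH^1(\ov A,\Z/n)$ (for these identifications see \cite[Theorem 15.1]{MilneAV}). Since $\mu_n\simeq\Z/n$ over $\ov K$, both $\ov g$ and $\ov h$ induce zero on $\HH^1(-,\mu_n)$ and on $\HH^2(-,\mu_n)$.

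For a geometrically connected $K$-variety $V$, the Hochschild-Serre spectral sequence for $\mu_n$ gives an exact sequence, functorial in $V$,
\[
	\HH^2(K,\mu_n)\longrightarrow\ker\bigl(\HH^2(V,\mu_n)\to\HH^2(\ov V,\mu_n)\bigr)\xrightarrow{\ \rho_V\ }\HH^1\bigl(K,\HH^1(\ov V,\mu_n)\bigr)\,.
\]
Use the Kummer sequence to lift $\alpha$ to $\xi\in\HH^2(X,\mu_n)$. As $\ov h$ induces zero on $\HH^2$, the class $h^*\xi$ lies in the domain of $\rho_Z$. As $\ov g$ induces zero on $\HH^1$, we get $\rho_Y(f^*\xi)=g^*\rho_Z(h^*\xi)=0$. So $f^*\xi$ comes from $\HH^2(K,\mu_n)$, and $f^*\alpha$ comes from $\Br K$.
\end{proof}

\begin{Lemma}\label{lem:local}
Suppose that $K$ is a completion of a number field, $x\in X(K)$ and $\alpha\in\Br_{1/2}X$. Then $a\mapsto\alpha(a+x)-\alpha(x)$ is a homomorphism $A(K)\to\Br K$. If it is zero, then $\alpha\in\Br_0X$.
\end{Lemma}

\begin{proof}
Identify $X$ with $A$ so that $x=0$. The group $\HH^1(K,\hat A)$ is torsion, and its $m$-torsion is the image of $\HH^1(K,\hat A[m])$. Hence $r(\alpha)=\lambda_{m*}b$ for some $m$ and some $b\in\HH^1(K,\hat A[m])$. Let $t\in\HH^1(A,A[m])$ be the class of the $m$-covering $[m]\colon A\to A$. By (A), the class $\alpha-b\cup t$ lies in $\ker r$, so it is constant. The fibre of $[m]$ over $a\in A(K)$ has class $\delta(a)$, and therefore
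\[
	\alpha(a)-\alpha(0)=b\cup\delta(a)\,.
\]
This is additive in $a$. If it vanishes for all $a$, then $b$ maps to $0$ in $\HH^1(K,\hat A)$ by (C). In that case $r(\alpha)=0$, so $\alpha$ is constant.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

From now on the ground field is a number field $k$, and $X$ is a torsor under $A$.

\begin{proof}[Proof of Theorem~\ref{thm:alb}]
Let $x\in X(\A_k)^{\Br_{1/2}}$, and let $\alpha\in\Br X$ have order $n$. The image of $\lambda_{n^2}$ lies in $\Pic^0\ov X$, so (B) gives an $n^2$-covering $f\colon Y\to X$ and a point $y\in Y(\A_k)$ with $f(y)=x$. The class $f^*\alpha$ is constant by Lemma~\ref{lem:cover}. Hence $\langle x,\alpha\rangle=\langle y,f^*\alpha\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Since $X(\A_k)$ is compact and $B$ is the directed union of its finite subgroups, we may assume that $B$ is finite. Let $x\in X(\A_k)$ be orthogonal to $B\cap\Be X$. For $a\in A(\A_k)$ define a character $\chi_a\colon B\to\Q/\Z$ by
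\[
	\chi_a(\alpha)=\langle a+x,\alpha\rangle-\langle x,\alpha\rangle\,.
\]
By Lemma~\ref{lem:local} the map $a\mapsto\chi_a$ is additive, so its image is a subgroup $G$ of $\Hom(B,\Q/\Z)$. Suppose that $\alpha\in B$ is killed by $G$. Taking $a$ supported at one place at a time, we see from Lemma~\ref{lem:local} and the injectivity of $\inv_v$ that $\alpha\in\Be X$. Thus $\langle x,\alpha\rangle=0$.

A group of characters of a finite abelian group contains every character that vanishes on its common kernel. So the character $\alpha\mapsto-\langle x,\alpha\rangle$ equals $\chi_a$ for some $a$, and then $a+x$ is orthogonal to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusions $X(\A_k)^{\Br}\subset X(\A_k)^{\Br_1}\subset X(\A_k)^{\Br_{1/2}}$ are equalities by Theorem~\ref{thm:alb}. The last assertion is Theorem~\ref{thm:loc} with $B=\Br_{1/2}X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
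Suppose that $[X]=n^2[Y]$ for an $A$-torsor $Y$ with an adelic point $y$. Then $X\simeq Y/A[n^2]$, and the quotient map $f\colon Y\to X$ is an $n^2$-covering. By Lemma~\ref{lem:cover} the point $f(y)$ is orthogonal to $(\Br X)[n]$, contrary to the hypothesis.
\end{proof}

\end{document}
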